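\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{exem}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\mathfrak s}
\newcommand{\CFL}{\mathcal{CFL}}
\newcommand{\HFL}{\mathcal{HFL}}
\newcommand{\CFK}{\mathcal{CFK}}
\newcommand{\HFK}{\mathcal{HFK}}
\newcommand{\HFLh}{\widehat{\mathrm{HFL}}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\PD}{\operatorname{PD}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\Acol}{\mathcal A^{\mathrm{col}}_n}
\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\bb}{\boldsymbol\beta}
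\newcommand{\bd}{\boldsymbol\delta}
\newcommand{\m}{\mathbf m}

\begin{document}

\title{Twisting, Limits and Link Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L_m$ be obtained from a link $L\subset S^3$ by $m$ full twists along an unknot $c$. Blowing down $c$ gives maps $\phi_k$, $k\in\Z$, from the full link Floer homology of $L_m$ to that of $L_{m+1}$. We show that the direct limit along $\phi_k$ is the link Floer homology, in one $\Spinc$ structure on $S^1\times S^2$, of $L$ together with the dual knot of $c$. We also show that the direct sum over all $m\ge 0$ is finitely generated over a polynomial ring in finitely many $\phi_k$. Neither result has a hypothesis on the winding number. This proves the two stabilization conjectures of Alishahi, Gorsky and Liu, solves their finite generation problem, and computes the colored knot Floer homology of every knot.
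\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\begin{flushright}
\emph{Eadem mutata resurgo}\\ -- Jacob Bernoulli
\end{flushright}

\subsection{Introducing the limit of a twist family}

Let $L=K_1\cup\dots\cup K_n$ be an oriented link in $S^3$, and let $c$ be an oriented unknot disjoint from it. Surgery on $c$ with coefficient $-1/m$ inserts $m$ right-handed full twists in $L$ and produces a link $L_m$. Put $\ell_i=\lk(K_i,c)$ and $\ell=\sum\ell_i$. We call the family $\{L_m\}$ \emph{coherent} if $c$ bounds a disk that every component of $L$ meets, and meets only positively.

Several authors have shown that Floer homology settles into a pattern as $m$ grows. Hedden \cite{Hed} treated cables, and Lambert-Cole \cite{LC} treated twisting on two strands. For knots with $\ell\neq0$, Azarpendar \cite{Aza} proved that the extremal groups of $\widehat{\mathrm{HFK}}$ stabilize, and that the total dimension, $\tau$ and the thickness are eventually linear in $m$. He left the case $\ell=0$ open.

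In Khovanov homology such stabilization comes from an actual limit, the infinite twist \cite{Roz}. Alishahi, Gorsky and Liu \cite{AGL} set up the corresponding limit for the full link Floer homology $\HFL(L_m)$, which is a module over
\[
R=\F[U_1,\dots,U_n,V_1,\dots,V_n],\qquad \F=\Z/2 .
\]
(See also Cooper and Deyeso \cite{CD}.) The trace of $-1$ surgery on $c$ induces one map for each $\Spinc$ structure,
\[
\phi_k\colon\HFL(L_m)\to\HFL(L_{m+1}),\qquad k\in\Z,
\]
with degrees
\begin{equation}\label{eq:deg}
\gr_w(\phi_k)=-k(k+1),\qquad \gr_z(\phi_k)=-(k-\ell)(k-\ell+1),\qquad A_i(\phi_k)=\ell_i\Big(\frac{\ell-1}{2}-k\Big).
\end{equation}
The \emph{colored knot Floer homology} $\mathcal H_n(K)$ is the direct limit along $\phi_0$ for the $(n,mn)$ cables of a knot $K$. Alishahi, Gorsky and Liu computed it for L-space knots. For coherent families with all $\ell_i=1$, they also proved that the groups in a fixed normalized Alexander degree are abstractly isomorphic for large $m$. They conjectured that $\phi_0$ is itself an isomorphism there, made the same conjecture for $(n,mn+r)$ cables, and asked whether the limit is finitely generated \cite[Conjectures 1.3 and 1.11, Problem 1.14]{AGL}.

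\subsection{Summary of the main results}

Our first result identifies every limit of every twist family. Let $Y_\infty\cong S^1\times S^2$ be the $0$-surgery on $c$. Let $S\subset Y_\infty$ be the sphere obtained by capping off an oriented disk bounded by $c$, so that $K_i\cdot S=\ell_i$. Let $c^*$ be the core of the surgery, oriented so that $c^*\cdot S=-1$, and give it the variables $U_0,V_0$. Let $\s_k$ be the $\Spinc$ structure with $\langle c_1(\s_k),S\rangle=2k$, and put
\[
T^k=\CFL(Y_\infty,L\cup c^*,\s_k).
\]
This is a finitely generated free complex over $R[U_0,V_0]$.

\begin{theo}\label{thm:limit}
For every link $L$, every unknot $c$ in its complement and every $k\in\Z$, there is an isomorphism of $R$-modules
\[
\varinjlim\Big(\HFL(L_0)\xrightarrow{\phi_k}\HFL(L_1)\xrightarrow{\phi_k}\HFL(L_2)\xrightarrow{\phi_k}\cdots\Big)\;\cong\;H_*(T^k).
\]
It takes the operators $\phi_{k+1}/\phi_k$ and $\phi_{k-1}/\phi_k$ on the limit to $U_0$ and $V_0$.
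\end{theo}

The second result says that a finite amount of data controls the whole family. It allows several twisting circles, for instance the nested circles that give Jucys--Murphy braids. If $c_1,\dots,c_r$ is an unlink in $S^3\setminus L$, write $L_\m$ for the result of $m_j$ twists along each $c_j$, and $\phi^{(j)}_k$ for the maps attached to $c_j$.

\begin{theo}\label{thm:fg}
There is a finite set $I\subset\Z$ such that
\[
M=\bigoplus_{\m\in\Z_{\ge0}^r}\HFL(L_\m)
\]
is a finitely generated module over the polynomial ring $R[\phi_k^{(j)}:k\in I,\ 1\le j\le r]$. In particular, the Poincar\'e series of $M$, in the twisting, Maslov and Alexander gradings, is a rational function. For a coherent family with one twisting circle, one can take $I=\{0,\dots,\ell-1\}$.
\end{theo}

Thus for one circle the multigraded Poincar\'e series of $\HFL(L_m)$ eventually satisfy a linear recurrence. Its characteristic roots are the monomials recording the degrees \eqref{eq:deg} for $k\in I$. In geometric terms, $M$ defines a coherent sheaf on a projective scheme over $R$. By Serre's theorem, $\HFL(L_m)$ is the space of sections of its $m$-th twist for $m\gg0$, and Theorem \ref{thm:limit} computes the sheaf on each affine chart.

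Normalize the Alexander gradings on $\HFL(L_m)$ by $\bar A_i=A_i-m\ell_i(\ell-1)/2$, so that $\phi_0$ preserves them.

\begin{theo}\label{thm:stab}
Let $\{L_m\}$ be a coherent family. There is a constant $C$ such that, for all $m\ge C$, the map $\phi_0\colon\HFL(L_m)\to\HFL(L_{m+1})$ is an isomorphism in every normalized Alexander degree $(s_1,\dots,s_n)$ with $s_i\ge C-m\ell_i$ for all $i$. The limit is finitely generated over $R[\phi_1/\phi_0,\dots,\phi_{\ell-1}/\phi_0]$.
\end{theo}

This proves Conjectures 1.3 and 1.11 of \cite{AGL}. By \cite[Theorem 1.20]{AGL}, it also answers their Problem 1.14 affirmatively.

Finally, in the limit the effect of a companion knot is a tensor product, for every pattern. Let $P$ be a link in the solid torus and let $P_m(K)$ be the $m$-twisted satellite of $K$. These links form a twist family along the boundary of a meridian disk. Write $T^k(P)$ for the complex $T^k$ when $K$ is the unknot. Recall from \cite{AGL} the algebra
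\[
\Acol=R[\mathsf A]\Big/\Big(U_i=\mathsf A\prod_{j\ne i}V_j\Big)\;\cong\;\F[V_1,\dots,V_n,\mathsf A].
\]

\begin{theo}\label{thm:sat}
For every pattern $P$, knot $K$ and integer $k$,
\[
\varinjlim_{\phi_k}\HFL(P_m(K))\cong H_*\big(T^k(P)\otimes_{\F[U_0,V_0]}\CFK(K)\big).
\]
In particular, the colored knot Floer homology of every knot is
\[
\mathcal H_n(K)\cong\HFK(K)\otimes_{\F[U_0,V_0]}\Acol,\qquad U_0\mapsto\mathsf A,\quad V_0\mapsto V_1\cdots V_n .
\]
\end{theo}

The last formula was known for L-space knots \cite[Theorem 1.17]{AGL}, and our proof uses the unknot case of it.

\subsection{Organization of the paper}

Section \ref{sec:back} collects the properties of link Floer homology that we use.

Section \ref{sec:triangle} proves Theorem \ref{thm:fg}. In the hat theory, the surgery exact triangle embeds the cokernel of $\sum_k\phi_k$ in the homology of $L\subset Y_\infty$. There $\sum_k\phi_{2k}$ acts invertibly, and the Hilbert basis theorem gives finite generation. The statement is modelled on categorical diagonalization of full twists \cite{EH} and on the sheaves of Gorsky, Negu\c{t} and Rasmussen \cite{GNR}. Section \ref{sec:stab} deduces Theorem \ref{thm:stab} from degree considerations.

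Section \ref{sec:limit} proves Theorem \ref{thm:limit}. We adapt the large surgery argument of Ozsv\'ath--Szab\'o \cite{OS04} and Rasmussen \cite{Ras} to prove it after setting the variables of $R$ to zero, and then use finite generation to restore them. The theorem is in the spirit of the description of $\mathrm{HFK}^-$ as a limit of sutured groups \cite{Gol,EVZ}. The complexes $T^k$ are also the building blocks of Zemke's general surgery formula \cite{Z23}, which we do not use. Section \ref{sec:sat} proves Theorem \ref{thm:sat}.

\subsection{Future work}

We identify the actions of $U_0$ and $V_0$ only on homology. It would be useful to make the maps $\phi_k$ commute coherently at the chain level, and so attach to $(L,c)$ a complex of sheaves. One could also ask for involutive versions of these theorems. Finally, our finite generation argument requires all circles to be twisted in the same direction.

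\section{Background}\label{sec:back}

\subsection{Link Floer complexes}

Each component $K_i$ of a link carries one pair of basepoints $w_i,z_i$. Let $L$ be a link in a closed, connected, oriented $3$-manifold $Y$. It need not be null-homologous. The complex $\CFL(Y,L,\s)$ is free over $R$ on the Heegaard generators $x$ with $\s_w(x)=\s$, and a disk is counted with weight $\prod U_i^{n_{w_i}}V_i^{n_{z_i}}$ \cite{OS08,Z19a}. The products $U_iV_i$ all act in the same way on its homology $\HFL$. Setting all variables to zero and summing over $\s$ gives a complex with finite-dimensional homology $\HFLh(Y,L)$.

We follow the convention $\s_w-\s_z=\PD[L]$ of \cite{Z19a}. A periodic domain $Q$ representing $H\in H_2(Y)$ then satisfies
\begin{equation}\label{eq:periodic}
\mu(Q)=\langle c_1(\s),H\rangle+2\sum_i n_{w_i}(Q),\qquad n_{z_i}(Q)-n_{w_i}(Q)=K_i\cdot H .
\end{equation}
In $S^3$ there are gradings $\gr_w,\gr_z,A_1,\dots,A_n$, with $\gr_w-\gr_z=2A$ where $A=\sum A_i$. The variable $U_i$ has $(\gr_w,\gr_z,A_i)=(-2,0,-1)$, and $V_i$ has $(0,-2,1)$.

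We use the following standard facts. Homotopies are always $R$-linear.

\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F:handle} \emph{Two-handles} \cite{OS06,Z19a}. A framed link in $Y\setminus L$ and a $\Spinc$ structure on its trace give a chain map, well defined up to homotopy, which counts holomorphic triangles. These maps are natural under diffeomorphisms and obey the $\Spinc$ composition law. In particular, disjoint handles can be attached in either order.

\item\label{F:birth} \emph{Births} \cite{OS08,Z19a}. Let $O$ be an unknot split from $L$, with variables $U_0,V_0$. Then $\CFL(L\sqcup O)$ is equivalent to the cone of $U_0V_0+U_1V_1$ on $\CFL(L)[U_0,V_0]$. The birth map includes $\CFL(L)$ in the target of the cone, and it commutes with two-handle maps. It is therefore an $R$-linear homotopy equivalence onto the part of $\CFL(L\sqcup O)$ in Alexander degree zero for $O$.

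\item\label{F:forget} \emph{Forgetting a component.} Setting $V_i=1$ forgets $z_i$ and leaves $w_i$ as a free basepoint. Setting $U_i=1$ forgets $w_i$ instead. In that case a $\Spinc$ label is shifted by minus the Poincar\'e dual of $K_i$, or of the annulus it traces in a cobordism. By \ref{F:birth} with $V_0=1$, adding a free basepoint is a quasi-isomorphism that commutes with two-handle maps and births. Forgetting every component gives $\mathrm{HF}^-(Y)$ and the maps of \cite{OS06}.

\item\label{F:triangle} \emph{The exact triangle} \cite[\S8]{OS04}, \cite[\S4]{GW}. For a framed knot $J\subset Y\setminus L$, the sequence
\[
\HFLh(Y,L)\to\HFLh(Y_{-1}(J),L)\to\HFLh(Y_0(J),L)
\]
is exact. The maps are two-handle maps summed over all $\Spinc$ structures, and only finitely many summands are nonzero.

\item\label{F:sum} \emph{Connected sums} \cite{OS08,Z19c}. Tying a knot $K\subset S^3$ into the component $K_i$ tensors the complex with $\CFK(K)$ over $\F[U_i,V_i]$. This equivalence is compatible with two-handle maps. Reversing the orientation of $K$ does not change $\CFK(K)$ \cite{OS04}.

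\item\label{F:genus} \emph{The genus bound} \cite{OS04,OS08}. If $L\subset S^3$ has a connected Seifert surface $F$, then $\HFLh(L)$ is supported in $|A|\le (n-\chi(F))/2$.
\end{enumerate}

\subsection{The twisting maps}

For later use we allow $Y$ to be arbitrary, with $c$ bounding a disk $D$ in $Y$. Let $\mu,\lambda$ be the meridian and disk longitude of $c$. Let $Y_m$ and $Y_\infty$ be the fillings of the exterior of $c$ along $\mu-m\lambda$ and $\lambda$. Then $(Y_m,L)\cong(Y,L_m)$.

A parallel copy $c'$ of $c$ is unknotted in $Y_m$. Surgery on $c'$ with framing $-1$ gives $Y_{m+1}$, and with framing $0$ it gives $Y_\infty$. We always choose these identifications to be the identity on the exterior of $c$. This determines them up to isotopy, since a diffeomorphism of a solid torus fixing the boundary is isotopic to the identity rel boundary.

In the trace of the $-1$ surgery, let $E$ be the union of $D$ and the core of the handle. Orient it so that it meets the annulus traced by $K_i$ algebraically $\ell_i$ times. Define $\phi_k$ to be the sum of the two-handle maps over the $\Spinc$ structures with $\langle c_1,E\rangle=2k+1$. For $Y=S^3$ there is one such structure, and the degree formulas of \cite{Z19b} give \eqref{eq:deg}.

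\begin{lemm}\label{lem:commute}
The maps $\phi_j$ and $\phi_k$ commute up to homotopy.
\end{lemm}

\begin{proof}
Both composites attach handles along two parallel copies of $c$, and they differ by exchanging the $\Spinc$ labels of the two handles. An isotopy supported in a tubular neighborhood of $c$ exchanges the two framed circles. After surgery that neighborhood is again a solid torus, so the induced diffeomorphism of $(Y_{m+2},L)$ is isotopic to the identity. Now apply \ref{F:handle}.
\end{proof}

The next lemma is the blow-up formula of \cite{OS06}, with two basepoints.

\begin{lemm}\label{lem:blowup}
If $D$ misses $L$, then $\phi_a\simeq(U_1V_1)^{a(a+1)/2}$. If $D$ meets $L$ in a single positive point of $K_i$, then $\phi_a\simeq U_i^{a(a+1)/2}V_i^{a(a-1)/2}$.
\end{lemm}

\begin{proof}
By \ref{F:sum} we may assume that $L$ is the unknot in $S^3$. Then $\phi_a$ is multiplication by a homogeneous element of $\F[U,V]$. This element is nonzero, because setting $V=1$ gives the blow-up map on $\mathrm{HF}^-(S^3)$. So it is the monomial determined by \eqref{eq:deg}.
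\end{proof}

We shall use the following picture twice. Take parallel copies $c',c''$ of $c$, with $c'$ bounding a disk $D$ inside a larger disk bounded by $c''$, such that $D$ contains all the intersections with $L$. Perform $0$-surgery on $c''$, which caps the larger disk off to the sphere $S$. Then $c'$ also bounds the disk $D'=\overline{S\setminus D}$, which misses $L$. The exceptional sphere built from $D'$ is $E'=E-S$. Therefore
\begin{equation}\label{eq:shift}
\langle c_1,E\rangle=2j+1\ \text{ and }\ \langle c_1,S\rangle=2h\quad\Longrightarrow\quad\langle c_1,E'\rangle=2(j-h)+1 .
\end{equation}

\section{Using the surgery exact triangle}\label{sec:triangle}

\subsection{Finite generation in the hat theory}

Let $c_1,\dots,c_r\subset Y\setminus L$ bound disjoint disks in $Y$, and put
\[
\widehat M(Y;c_1,\dots,c_r)=\bigoplus_{\m\in\Z_{\ge0}^r}\HFLh(Y,L_\m).
\]
On each summand only finitely many $\phi^{(j)}_k$ are nonzero, so we can define
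\[
e_j=\sum_{k\text{ even}}\phi^{(j)}_k,\qquad o_j=\sum_{k\text{ odd}}\phi^{(j)}_k .
\]
These operators commute, by Lemma \ref{lem:commute} and \ref{F:handle}.

\begin{prop}\label{prop:hat}
The module $\widehat M(Y;c_1,\dots,c_r)$ is finitely generated over $\Lambda=\F[e_1,o_1,\dots,e_r,o_r]$.
\end{prop}

\begin{proof}
We use induction on $r$, for all $(Y,L)$ at once. For $r=0$ the module is finite-dimensional.

Let $r\ge1$ and abbreviate the module to $\widehat M$. Let $Y'$ be the $0$-surgery on a parallel copy $c_r''$ of $c_r$, and put
\[
N=\widehat M(Y';c_1,\dots,c_r),
\]
where $c_r$ keeps its original disk. The two-handle maps for $c_r''$, summed over $\Spinc$ structures, give a map $g\colon\widehat M\to N$. It is $\Lambda$-linear by \ref{F:handle}.

We first show that $N$ is finitely generated. Split $N$ according to the value $2h$ of $c_1$ on the new sphere $S$. By \eqref{eq:shift} and Lemma \ref{lem:blowup}, on the $h$-th part the map $\phi^{(r)}_k$ is an isomorphism for $k\in\{h-1,h\}$ and is zero for all other $k$. Exactly one of $h-1$ and $h$ is even. Hence $e_r$ maps the summand indexed by $\m$ isomorphically onto the summand with $m_r$ increased by one. So $N$ is generated by its part with $m_r=0$. That part is $\widehat M(Y';c_1,\dots,c_{r-1})$, which is finitely generated by induction.

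Now put $\theta=e_r+o_r$. By \ref{F:triangle}, on the summands with $m_r\ge1$ the kernel of $g$ is the image of $\theta$. Thus the submodule of $\widehat M/\theta\widehat M$ with $m_r\ge1$ embeds in $N$. It is finitely generated because $\Lambda$ is Noetherian. The quotient by this submodule is $\widehat M(Y;c_1,\dots,c_{r-1})$, which is finitely generated by induction. So $\widehat M/\theta\widehat M$ is finitely generated. Since $\theta$ raises $m_r$, homogeneous lifts of its generators generate $\widehat M$.
\end{proof}

For $r=1$ the ring $\Lambda$ has two variables, so $\dim\HFLh(L_m)$ is eventually a polynomial in $m$ of degree at most one. This recovers \cite[Theorem 1.1]{Aza}.

\begin{coro}\label{cor:hat}
Let $Y=S^3$. There is a finite set $I$ such that $\widehat M$ is finitely generated over $\F[\phi^{(j)}_k:k\in I,\ 1\le j\le r]$. For a coherent family with $r=1$, one can take $I=\{0,\dots,\ell-1\}$.
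\end{coro}

\begin{proof}
Choose finitely many generators over $\Lambda$. All but finitely many of the $\phi^{(j)}_k$ kill all of them, and hence kill $\widehat M$ by commutativity. This proves the first claim.

In the coherent case, $L_m$ has a diagram with $m\ell(\ell-1)+O(1)$ crossings. By Seifert's algorithm and \ref{F:genus}, $\HFLh(L_m)$ is supported in $|A|\le m\ell(\ell-1)/2+O(1)$. For $k\notin\{0,\dots,\ell-1\}$, formula \eqref{eq:deg} gives $|A(\phi_k)|\ge\ell(\ell+1)/2$. So such a $\phi_k$ acts nilpotently on each generator, and hence on $\widehat M$. It can be dropped at the cost of finitely many new generators.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fg}}

Take $I$ as in Corollary \ref{cor:hat}, and let $B=R[\phi_k^{(j)}:k\in I,\ 1\le j\le r]$. List the variables of $R$ as $x_1,\dots,x_{2n}$, and set
\[
M^{(p)}=\bigoplus_\m H_*\big(\CFL(L_\m)/(x_1,\dots,x_p)\big).
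\]
Each $M^{(p)}$ is a $B$-module by Lemma \ref{lem:commute}. We have $M^{(0)}=M$, and $M^{(2n)}=\widehat M$ is finitely generated.

Suppose that $M^{(p)}$ is finitely generated, with $p\ge1$. The long exact sequence for multiplication by $x_p$ gives a $B$-linear injection
\[
M^{(p-1)}/x_pM^{(p-1)}\hookrightarrow M^{(p)} .
\]
As $B$ is Noetherian, the left side is finitely generated. For each $\m$, the corresponding summand of $M^{(p-1)}$ is bounded above in $\gr_w+\gr_z$, and $x_p$ lowers this grading. So homogeneous lifts of generators of the quotient generate $M^{(p-1)}$. By descending induction, $M$ is finitely generated. Its Poincar\'e series is rational by the Hilbert--Serre theorem. \qed

\section{Stabilization of the twisting maps}\label{sec:stab}

From now on there is one twisting circle, and $M=\bigoplus_{m\ge0}\HFL(L_m)$. The kernel and cokernel of $\phi_k\colon M\to M$ are finitely generated modules on which $\phi_k$ acts by zero. We locate them using the gradings.

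\subsection{A grading adapted to \texorpdfstring{$\phi_k$}{phi k}}

Suppose $0\le k\le\ell-1$, and put
\[
\gr_k=(2\ell-2k-1)\gr_w+(2k+1)\gr_z .
\]
Every $U_i$ and $V_i$ has negative $\gr_k$-degree. Expanding \eqref{eq:deg} gives
\begin{equation}\label{eq:parabola}
\gr_k(\phi_j)-\gr_k(\phi_k)=-2\ell(j-k)^2 .
\end{equation}
On $\HFL(L_m)$ define the normalized grading $\overline{\gr}_k=\gr_k-m\gr_k(\phi_k)$, which $\phi_k$ preserves.

\begin{prop}\label{prop:range}
Suppose $0\le k\le\ell-1$. There is a constant $C$ such that $M$ is supported in $\overline{\gr}_k\le C$, and $\phi_k\colon\HFL(L_m)\to\HFL(L_{m+1})$ is an isomorphism in the range $\overline{\gr}_k>C-2\ell m$.
\end{prop}

\begin{proof}
By \eqref{eq:parabola}, no variable of $B$ raises $\overline{\gr}_k$. With Theorem \ref{thm:fg}, this gives the first claim. In twisting degree $m$, the kernel and cokernel of $\phi_k$ are spanned by monomials applied to finitely many fixed generators. Each monomial contains $m-O(1)$ factors $\phi_j$ with $j\ne k$, and each such factor lowers $\overline{\gr}_k$ by at least $2\ell$.
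\end{proof}

\subsection{Proof of Theorem \ref{thm:stab}}

By Theorem \ref{thm:fg}, $M$ is finitely generated over $B=R[\phi_0,\dots,\phi_{\ell-1}]$. The limit is the part of $M[\phi_0^{-1}]$ in twisting degree zero, so it is finitely generated over $R[\phi_1/\phi_0,\dots,\phi_{\ell-1}/\phi_0]$.

Let $Z$ be the direct sum of the kernels and cokernels of the maps $\phi_0\colon\HFL(L_m)\to\HFL(L_{m+1})$, for $m\ge0$. This is a finitely generated $B$-module killed by $\phi_0$.

Setting every $V_i=1$ turns $\phi_0$ into the blow-up map on $\mathrm{HF}^-(S^3)$ with $\langle c_1,E\rangle=1$, which is an isomorphism. The maps are homogeneous in each $A_i$, so $\phi_0$ is also an isomorphism after inverting all the $V_i$. By finite generation, a single power $(V_1\cdots V_n)^b$ kills $Z$.

In twisting degree $m$, the module $Z$ is therefore spanned by elements
\[
U_1^{a_1}\cdots U_n^{a_n}\,V_1^{b_1}\cdots V_n^{b_n}\,\phi_{k_1}\cdots\phi_{k_p}\,\xi ,
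\]
where $\xi$ is one of finitely many homogeneous generators, $p=m-O(1)$, every $k_t\ge1$, and $b_i<b$ for at least one $i$. The map $\phi_k$ changes $\bar A_i$ by $-k\ell_i$. For that index $i$, the element has $\bar A_i\le -m\ell_i+O(1)$. Hence $Z$ vanishes in the stated range once $C$ is large. \qed

\section{Identification of the limit}\label{sec:limit}

\subsection{The comparison maps}

Let $c''\subset Y_m$ be a $0$-framed parallel copy of $c$. Let $O$ be a small meridian of $c''$ with $\lk(O,c'')=-1$, carrying the variables $U_0,V_0$. Surgery on $c''$ turns $(Y_m,L\sqcup O)$ into $(Y_\infty,L\cup c^*)$. A $\Spinc$ structure on the trace is determined by its restriction to $Y_\infty$. Define
\[
\Gamma^k_m\colon\CFL(L_m)\longrightarrow T^k
\]
to be the birth of $O$ followed by the two-handle map for $c''$ in the structure $\s_k$.

The identification with $(Y_\infty,L\cup c^*)$ is unique up to isotopy and up to moving $w_0,z_0$ around $c^*$. That motion acts by $\mathrm{id}+\Phi\Psi$, where $\Phi$ and $\Psi$ are the derivatives of the differential with respect to $U_0$ and $V_0$ \cite{Z17}. This automorphism preserves all the gradings used below, so the ambiguity is harmless. We choose the identifications inductively in $m$, as dictated by the next proof.

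\begin{lemm}\label{lem:compat}
For all $k,a\in\Z$,
\[
\Gamma^k_{m+1}\circ\phi_{k+a}\simeq U_0^{a(a+1)/2}\,V_0^{a(a-1)/2}\;\Gamma^k_m .
\]
\end{lemm}

\begin{proof}
Use the circles $c',c''$ of \eqref{eq:shift}, with $O$ missing the disk $D$. By \ref{F:handle} and \ref{F:birth}, we may perform the birth first, then attach the handle along $c''$, and attach the $-1$-framed handle along $c'$ last. At that stage $c'$ bounds the disk $D'$, which misses $L$ and meets $c^*$ once. The intersection is positive, because $E'=E-S$ and $c^*\cdot S=-1$. By \eqref{eq:shift} we have $\langle c_1,E'\rangle=2a+1$, so Lemma \ref{lem:blowup} gives the formula.
\end{proof}

Taking $a=0$ gives a map
\[
\Gamma^k\colon\varinjlim_{\phi_k}\HFL(L_m)\longrightarrow H_*(T^k).
\]
Taking $a=\pm1$ shows that $\Gamma^k$ carries $\phi_{k+1}/\phi_k$ to $U_0$ and $\phi_{k-1}/\phi_k$ to $V_0$. It remains to prove that $\Gamma^k$ is bijective.

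Give the variables $U_0,V_0$ the degrees of these ratios:
\begin{equation}\label{eq:newdeg}
\gr_w(U_0)=-2(k+1),\qquad\gr_w(V_0)=2k,\qquad A_i(U_0)=-\ell_i,\qquad A_i(V_0)=\ell_i .
\end{equation}
Let $Q$ be a periodic domain for $(Y_\infty,L\cup c^*)$ representing $dS$. By \eqref{eq:periodic}, with $K_i\cdot S=\ell_i$ and $c^*\cdot S=-1$, the weight of $Q$ has $A_i=0$ and
\[
\gr_w=-2\sum_{i\ge0}n_{w_i}(Q)-2kd=-\mu(Q).
\]
So \eqref{eq:newdeg} defines relative gradings $\gr_w,A_1,\dots,A_n$ on $T^k$, in which the differential has its usual degree. Put $A=A_1+\dots+A_n$ and $\gr_z=\gr_w-2A$.

\subsection{The winding diagram}

In this subsection and the next, assume $\ell\ge1$. Choose a Heegaard diagram $(\Sigma,\ba,\bb)$ for $(Y_\infty,L\cup c^*)$ of the kind used for large surgeries \cite[\S4]{OS04}:
\begin{itemize}
\item one curve $\gamma\in\bb$ is a meridian of $c^*$, so it represents $\lambda$;
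\item $w_0$ and $z_0$ are the ends of a short arc that crosses $\gamma$ once and misses all other curves;
\item $\mu$ is represented by a curve that meets $\gamma$ once and misses the rest of $\bb$.
\end{itemize}
Take the diagram to be strongly admissible for $\s_k$, $\s_0$ and $\s_{-1}$.

Let $W$ be a thin annulus around $\gamma$. Twist the curve $\mu$ along $\gamma$ inside $W$, with $\lfloor m/2\rfloor$ turns on one side of the short arc and $\lceil m/2\rceil$ on the other, to get a curve $\delta_m$ of slope $\mu-m\lambda$. Complete it to a system $\bd_m$ using small Hamiltonian translates of the curves of $\bb\setminus\gamma$. Each translate and its original cobound a periodic domain, which we call \emph{thin}.

Then $(\Sigma,\ba,\bd_m)$ is a diagram for $(Y_m,L\sqcup O)$, with $w_0$ and $z_0$ in the same region. The triple $(\ba,\bd_m,\bb)$ computes the two-handle map for $c''$. All triangles below have the top generator of $(\bd_m,\bb)$ as a corner.

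The curve $\delta_m$ generates $H_1(Y_\infty)\cong\Z$. So the difference of two triangles that start at the same generator and end at generators $x,x'$ in the same $\Spinc$ structure cannot contain $\delta_m$ in its boundary. This gives the following.
\begin{equation}\label{eq:difference}
\text{The difference is an $(\ba,\bb)$-domain from $x$ to $x'$ plus a sum of thin domains.}
\end{equation}
In the same way, every triply periodic domain is an $(\ba,\bb)$-periodic domain plus thin ones, so the triple is admissible for every $m$. Any two generators of $(\ba,\bd_m)$ are joined by a domain, and it has $n_{w_0}=n_{z_0}$. With \eqref{eq:difference}, this shows that each $\Gamma_m^k$ is homogeneous for the gradings above.

The generators of $(\ba,\bd_m)$ are of two kinds. The \emph{exterior} ones use a point of $\delta_m$ outside $W$, and they form a finite set independent of $m$. The others are obtained from a generator $x$ of $(\ba,\bb)$ by moving its point on $\gamma$ along the $\ba$-arc crossing $W$ to a point of $\delta_m$.

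Write the latter as $x_j$, where $j$ runs over an interval of integers with endpoints $\pm m/2+O(1)$. Since $Y_m$ is obtained from $Y_\infty$ by surgery on $c^*$ with large positive framing, there is a \emph{small triangle} $\psi_{x,j}$ from $x_j$ to $x$, as in \cite[\S4]{OS04}. It is supported in $W$ and in the thin domains, and it has index zero and a unique holomorphic representative. We index the $x_j$ so that its weight is $U_0^j$ for $j\ge0$ and $V_0^{-j}$ for $j\le0$.

\subsection{The limit in the hat theory}

For real $h$, put $a_m(h)=m\ell\big(\frac{\ell-1}{2}-h\big)$. For an integer $h$ this is the Alexander degree of $\phi_h^m$. Below, $O(1)$ means bounded independently of $m$ and $j$.

\begin{lemm}\label{lem:alex}
If $x$ lies in $\s_h$, then $A(x_j)=a_m(h)-j\ell+O(1)$. If $y$ is exterior, then $A(y)=a_m(h+\frac12)+O(1)$ for some integer $h$.
\end{lemm}

\begin{proof}
The weights of the small triangles, together with \eqref{eq:newdeg} and \eqref{eq:difference}, give $A(x_j)=A(x_0)-j\ell$.

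Up to one overall sign, the difference of the Alexander gradings of two generators is the linking number with $L$, in $Y_m$, of their difference cycle $\epsilon$. This linking number equals
\[
\lk_{S^3}(\epsilon,L)+m\ell\,\lk_{S^3}(\epsilon,c).
\]
The number $\lk_{S^3}(\epsilon,c)$ is the class of $\epsilon$ in $H_1(Y_\infty)$. The curve $\gamma$ contributes $\pm\ell$ to the first term and $0$ to the second.

For $x_0$ and $x_0'$, the difference cycle is that of $x$ and $x'$, up to a bounded multiple of $\gamma$. If $x$ lies in $\s_h$ and $x'$ in $\s_{h'}$, its class in $H_1(Y_\infty)$ is $\pm(h-h')$. For $y$ and $x_0$, the cycle is one of finitely many fixed cycles plus $\pm(m/2+O(1))\gamma$. Hence there are numbers $b_m$ and a sign $\varsigma$ such that
\[
A(x_0)=b_m+\varsigma m\ell h+O(1),\qquad A(y)\in b_m+m\ell\big(\Z+\tfrac12\big)+O(1).
\]

To find $b_m$ and $\varsigma$, we show that $\Gamma^0_0$ and $\Gamma_0^{-1}$ are not null-homotopic. In $\Gamma^0_0$, set every $V_i=1$, including $V_0$. In $\Gamma_0^{-1}$, set $U_0=1$ and $V_i=1$ for $i\ge1$. By \ref{F:forget}, each becomes the map $\mathrm{HF}^-(S^3)\to\mathrm{HF}^-(S^1\times S^2)$ of a $0$-framed unknot in the torsion $\Spinc$ structure. That map is injective.

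For $h\in\{0,-1\}$, Lemma \ref{lem:compat} gives $\Gamma^h_m\circ\phi_h^m\simeq\Gamma^h_0$. As this map is not null-homotopic, the degrees of the two sides agree. The small triangle $\psi_{x,0}$ has weight $1$, so $A(x_0)=a_m(h)+O(1)$ for $x$ in $\s_h$. These two values of $h$ force $b_m=a_m(0)+O(1)$ and $\varsigma=-1$.
\end{proof}

Let $\widehat T^k=T^k\otimes_R\F$, where we set $U_i=V_i=0$ for $i\ge1$ and keep $U_0,V_0$.

\begin{prop}\label{prop:hatlimit}
If $\ell\ge1$, the maps $\Gamma_m^k$ induce an isomorphism
\[
\varinjlim_{\phi_k}\HFLh(L_m)\cong H_*(\widehat T^k).
\]
\end{prop}

\begin{proof}
Let $C_m$ be the complex of $(\ba,\bd_m)$ over $\F[U_0V_0]$, with $U_i=V_i=0$ for $i\ge1$. By \ref{F:birth}, the birth map identifies $\HFLh(L_m)$ with $H_*(C_m)$. So we must study the triangle map $G_m\colon C_m\to\widehat T^k$.

Fix $N$, let $m$ be large compared with $N$, and take an Alexander degree $a$ with $|a-a_m(k)|\le N$. By Lemma \ref{lem:alex}, the exterior generators have degrees at distance at least $m\ell/2-O(1)$ from $a_m(k)$. So do the generators $x_j$ with $x$ outside $\s_k$. The generators of degree $a$ are therefore of the form $x_j$, with $x$ in $\s_k$ and $j$ bounded in terms of $N$. All such $x_j$ are present when $m$ is large.

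Let $\iota$ be the $\F[U_0V_0]$-linear map that sends $x_j$ to $x$ times the weight of $\psi_{x,j}$. The monomials $1$, $U_0^j$ and $V_0^j$, for $j>0$, form a basis of $\F[U_0,V_0]$ over $\F[U_0V_0]$. So $\iota$ is a bijection from the monomial basis of $C_m$ in degree $a$ to the monomial basis of $\widehat T^k$ in a single Alexander degree. Any given degree of $\widehat T^k$ arises in this way for all large $m$, once $N$ is large enough.

Order the monomials of $\widehat T^k$ as follows. Say $\xi>\xi'$ if their underlying generators are joined by a nonzero nonnegative $(\ba,\bb)$-domain whose weight is the ratio of the coefficient of $\xi'$ to that of $\xi$. This relation is transitive. It is irreflexive by admissibility.

Let $\psi$ be a nonnegative triangle from $x_j$ that contributes a monomial $\xi'$ to $G_m(x_j)$. By \eqref{eq:difference}, $\psi-\psi_{x,j}$ is an $(\ba,\bb)$-domain $\Delta$ plus thin domains. Every region of $(\ba,\bb)$ contains a point outside $W$ and outside the thin domains. At such a point $\Delta$ agrees with $\psi$, so $\Delta\ge0$.

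If $\Delta\neq0$, then $\xi'<\iota(x_j)$. If $\Delta=0$, then $\psi=\psi_{x,j}$, since a nonzero sum of thin domains is negative somewhere outside the small triangle. Hence
\[
G_m=\iota+(\text{lower terms}).
\]
Each Alexander and Maslov bidegree is finite-dimensional, so $G_m$ is an isomorphism of complexes in degree $a$.

Surjectivity of the map on the limit follows at once. For injectivity, let $\xi\in\HFLh(L_{m_0})$ be homogeneous and map to zero. The class $\phi_k^{m-m_0}\xi$ also maps to zero, and its Alexander degree stays at a fixed distance from $a_m(k)$. So it vanishes for large $m$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:limit}}

\emph{Step 1: the case $0\le k\le\ell-1$.} Give $\CFL(L_m)$ the grading $\overline{\gr}_k$, and give $T^k$ the grading $\gr_k$. By \eqref{eq:parabola} and \eqref{eq:newdeg}, both $U_0$ and $V_0$ have degree $-2\ell$. All variables thus have negative degree, and $T^k$ is bounded above.

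Each $\Gamma_m^k$ is homogeneous, and $\Gamma^k_{m+1}\phi_k\simeq\Gamma^k_m$. If some $\Gamma^k_m$ is not null-homotopic, then all later ones have the same degree as it. If all are null-homotopic, we may replace them by zero. After discarding finitely many $m$, we may therefore assume that they all preserve the grading.

Choose homogeneous homotopies in Lemma \ref{lem:compat}. They define a graded chain map
\[
\Gamma\colon\mathcal C\longrightarrow T^k,
\]
where $\mathcal C$ is the mapping telescope of the maps $\phi_k$. On homology this map is $\Gamma^k$.

Let $X$ be the cone of $\Gamma$. It is a graded complex of free $R$-modules. Its homology is bounded above, by Proposition \ref{prop:range}. By Proposition \ref{prop:hatlimit}, $X\otimes_R\F$ is acyclic.

Put $X_p=X/(x_1,\dots,x_p)$, where $x_1,\dots,x_{2n}$ are the variables of $R$. The long exact sequences show that every $H_*(X_p)$ is bounded above. If $X_p$ is acyclic, then $x_p$ acts bijectively on $H_*(X_{p-1})$. An operator of negative degree cannot be onto a nonzero graded space that is bounded above, so $X_{p-1}$ is acyclic too. By descending induction $X$ is acyclic, and $\Gamma$ is a quasi-isomorphism.

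\emph{Step 2: arbitrary $\ell$ and $k$.} Choose $p,q\ge0$ with $0\le k+q<\ell+p+q$. Let $L'$ be the union of $L$ and $p+q$ meridians of $c$, each linking $c$ positively. Step 1 applies to $L'$ with the index $k+q$, and gives a quasi-isomorphism $\Gamma'$ from its telescope.

Set the $V$-variables of $p$ of the new components equal to $1$, and set the $U$-variables of the other $q$ equal to $1$. The cone of $\Gamma'$ stays acyclic, because each substitution takes the quotient of a free complex by an injective operator $V-1$ or $U-1$.

By \ref{F:forget}, the resulting complexes and maps are those of $L$ with $p+q$ free basepoints. The values of $c_1$ on $E$ and on $S$ both drop by $2q$, so $\phi_{k+q}$ becomes $\phi_k$ and $\s_{k+q}$ becomes $\s_k$. Free basepoints change neither the homologies nor the maps between them. Hence $\Gamma^k$ is an isomorphism. \qed

\section{Satellites and colored knot Floer homology}\label{sec:sat}

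\subsection{The limit link of a satellite}

\begin{lemm}\label{lem:sat}
Let $L=P_0(K)$, and let $c$ be the boundary of a meridian disk of the companion solid torus, pushed slightly outside it. Then $(Y_\infty,L\cup c^*)$ is obtained from the corresponding pair for the unknotted companion by tying $K$, with one of its orientations, locally into $c^*$.
\end{lemm}

\begin{proof}
Let $\Omega$ be the companion solid torus. The exterior of $\Omega\cup c$ is the union of the exterior of $K$ and a copy of $(\text{pair of pants})\times S^1$. The circle fiber is the meridian of $K$, and it is also the longitude $\lambda$ of $c$.

This union is the exterior, in a solid torus $\Omega'$, of the connected sum of the core of $\Omega'$ with $K$. In that description the fiber is the meridian of the connected sum. So filling along $\lambda$ recovers $\Omega'$, and $c^*$ is its core with $K$ tied in. The pattern lies in $\Omega$ and is unaffected.
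\end{proof}

\subsection{Proof of Theorem \ref{thm:sat}}

By Lemma \ref{lem:sat} and \ref{F:sum},
\[
T^k\simeq T^k(P)\otimes_{\F[U_0,V_0]}\CFK(K).
\]
The first formula now follows from Theorem \ref{thm:limit}.

For the second, let $P$ consist of $n$ parallel cores and take $k=0$. The case $n=1$ is immediate from Lemma \ref{lem:blowup}, so assume $n\ge2$. By Theorem \ref{thm:limit}, $H_*(T^0(P))$ is the colored homology of the unknot. By \cite[Theorems 1.16 and 1.20]{AGL}, this is a free module of rank one over $\Acol$, and $\mathsf A$ acts as $\phi_1/\phi_0$. Thus $U_0$ acts as $\mathsf A$.

The operator $V_0$ is $\Acol$-linear, so it is multiplication by some $v\in\Acol$. Since $U_0V_0$ acts as $U_1V_1$, we have $\mathsf Av=\mathsf AV_1\cdots V_n$. The ring $\Acol$ is a domain, so $v=V_1\cdots V_n$.

It follows that $H_*(T^0(P))=\F[V_1,\dots,V_n,\mathsf A]$ is free over $\F[U_0,V_0]$. A basis is given by the monomials in $V_1,\dots,V_n$ that are not divisible by $V_1\cdots V_n$.

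Choosing cycles that represent this basis gives a quasi-isomorphism $H_*(T^0(P))\to T^0(P)$ of free complexes over $\F[U_0,V_0]$. This ring has finite global dimension, so the map is a homotopy equivalence. Hence the K\"unneth map
\[
H_*(T^0(P))\otimes_{\F[U_0,V_0]}\HFK(K)\longrightarrow H_*\big(T^0(P)\otimes_{\F[U_0,V_0]}\CFK(K)\big)=\mathcal H_n(K)
\]
is bijective. It is $R[U_0,V_0]$-linear, so it is an isomorphism of $\Acol$-modules. \qed

\begin{exem}
The complex of the figure-eight knot is the direct sum of one free generator and the Koszul complex on $U_0,V_0$. So $\HFK(4_1)\cong\F[U_0,V_0]\oplus\F$, and
\[
\mathcal H_n(4_1)\cong\Acol\oplus\Acol/(\mathsf A,\,V_1\cdots V_n).
\]
\end{exem}

\end{document}
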